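\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Locally holomorphic maps with arbitrary fibers]
{Symplectic structures from locally holomorphic maps with arbitrary fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ map a closed manifold to a symplectic manifold, and be holomorphic in local charts that are tamed on the target. With no restriction on dimensions, fibers or critical points, $X$ is shown to have a symplectic form taming a given finite atlas of such charts if and only if some cohomology class has a taming representative along the strata of each fiber. For fibers of real dimension at most~2 the condition is homological, and the space of symplectic forms adapted to $f$ is contractible. This removes the hypotheses of wrapped critical points, compatibility and constant fiber dimension from a theorem of Gompf. When $\dim X=4$ and $f$ is nonconstant, the condition reduces to $f^*[\omega_Y]\ne0$, for any target. In higher dimensions, a homologically essential generic fiber is shown not to suffice.
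\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to build a symplectic manifold is to fiber it over another one. Thurston \cite{T} did this for surface bundles with homologically essential fiber, and Gompf \cite{G1,G2,G3} developed the idea into a method that tolerates critical points. (See \cite{CK} for a later adaptation to log-symplectic structures.) In \cite{G3}, a locally holomorphic map $f:X^4\to\Sigma^2$ with $f^*[\Sigma]\ne0$ is shown to determine a contractible space of symplectic forms on $X$. This rests on the main theorem of that paper, \cite[Theorem~2.7]{G3}. Given a locally holomorphic map $f:X^{2n}\to Y^{2n-2}$ to a symplectic manifold and a cohomology class positive on the components of the fibers, the theorem produces a canonical deformation class of symplectic forms on $X$.

That theorem has three further hypotheses. Every fiber must have real dimension~2. The charts on $Y$ must be compatible with its symplectic form, and it is left open in \cite{G3} whether taming is enough. Finally, each critical point $x$ must be \emph{wrapped}: the limits of kernels of $df$ at regular points must span a subspace of real codimension at most~2 in $\ker df_x$. This excludes maps as simple as $(z_1,\dots,z_n)\mapsto(z_1^2,\dots,z_{n-1}^2)$ for $n\ge3$, and is shown in \cite{G3} to be unnecessary for existence only when $n\le3$. In this article we remove all three hypotheses, as well as the relation between the dimensions of $X$ and $Y$.

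Throughout, $X$ is a closed, connected, oriented $2n$-manifold and $(Y,\omega_Y)$ is a symplectic $2m$-manifold. Almost-complex structures on $X$ induce the given orientation. A 2-form $\omega$ \emph{tames} $J$ on a $J$-invariant subspace if $\omega(v,Jv)>0$ for its nonzero vectors $v$.

\begin{de}\label{def}
A \emph{tame chart} for a smooth map $f:X\to Y$ consists of orientation-preserving smooth coordinates on open sets $U\subset X$ and $V\supset f(U)$, with values in $\C^n$ and $\C^m$, in which $f$ is holomorphic, and such that $\omega_Y$ tames the resulting complex structure on $V$. We call $f$ \emph{tamely locally holomorphic} if such sets $U$ cover $X$. An \emph{atlas} for $f$ is a finite collection of tame charts, with complex structures $J_k$ on $U_k$ and $I_k$ on $V_k$, together with compact sets $C_k\subset U_k$ covering $X$.
\end{de}

\noindent
Nothing is assumed about the transitions between charts. Each fiber $F^0=f^{-1}(y)$ nevertheless has a canonical stratification. Let $F^{l+1}$ be the set of points of $F^l$ near which $F^l$ is not a smooth submanifold of $X$. An analytic set that is a smooth submanifold has complex tangent spaces by continuity, so it is a complex submanifold. Thus, in every chart, $F^{l+1}$ is the singular locus of the analytic set $F^l$. The \emph{strata} are the connected components of the manifolds $F^l-F^{l+1}$. We write $S_x$ for the tangent space at $x$ to the stratum through $x$.

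\begin{thm}\label{general}
Let $f:X^{2n}\to Y^{2m}$ be tamely locally holomorphic, with $n$ and $m$ arbitrary. For any atlas and any $c\in H^2_{\dR}(X)$, the following are equivalent.
\begin{itemize}
\item[i)] Each fiber $f^{-1}(y)$ has a neighborhood with a closed 2-form $\eta_y$ that represents the restriction of $c$ and tames $J_k$ on $S_x$, for all $k$ and all $x\in C_k\cap f^{-1}(y)$.
\item[ii)] There is a closed 2-form $\eta$ representing $c$ such that for all sufficiently small $t>0$, the form $t\eta+f^*\omega_Y$ tames every $J_k$ on $TX|C_k$, and hence is symplectic.
\end{itemize}
\end{thm}

\noindent
The closest earlier results allowing fibers of large dimension are \cite[Theorem~3.1]{G1} and \cite[Theorem~2.3]{G2}. These assume a global almost-complex structure, and require $\eta_y$ to tame it on all of $\ker df_x$ throughout a neighborhood of the fiber. Condition (i) only involves directions tangent to the strata of the fiber itself.

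For fibers of real dimension at most~2, the atlas can be eliminated. The tame charts then agree on the orientation of each 2-dimensional stratum (Lemma~\ref{spectrum}). The closure of such a stratum is the image of a closed, oriented surface, and is called an \emph{irreducible component}. We call $c\in H^2_{\dR}(X)$ \emph{positive} if it is positive on every irreducible component of every fiber. Following \cite{G1}, an almost-complex structure $J$ is \emph{$(\omega_Y,f)$-tame} if $f^*\omega_Y(v,Jv)>0$ whenever $df(v)\ne0$. Let $\J$ be the space of continuous $(\omega_Y,f)$-tame structures on $X$, in the $C^0$-topology. Let $\cS$ be the space of symplectic forms taming some element of $\J$, in any $C^r$-topology, $0\le r\le\infty$.

\begin{thm}\label{curves}
Let $f:X^{2n}\to Y^{2m}$ be tamely locally holomorphic, with all fibers of real dimension at most~$2$. Then:
\begin{itemize}
\item[a)] $\J$ is nonempty and contractible. It contains a smooth $J$ making $df$ complex linear for a smooth, $\omega_Y$-tame complex structure on $f^*TY$. The latter can be taken $\omega_Y$-compatible if the charts can.
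\item[b)] For any $J\in\J$, the class $tc+f^*[\omega_Y]$ contains a symplectic form taming $J$ for all sufficiently small $t>0$ if and only if $c$ is positive.
\item[c)] $\cS$ is nonempty if and only if there is a positive class, and in that case $\cS$ is contractible.
\end{itemize}
\end{thm}

\noindent
This contains \cite[Theorem~2.7]{G3}, and replaces uniqueness of the deformation class by contractibility. The taming condition on the charts cannot be dropped as well. The double cover of $\CP^2$ branched along an unknotted 2-sphere in a ball is locally holomorphic with finite fibers, but its domain $\CP^2\#\CP^2$ has no almost-complex structure.

In dimension~4 we can decide exactly when a positive class exists. The case $m=1$ of the next theorem is \cite[Theorems~1.2 and 1.4]{G3}.

\begin{thm}\label{four}
Let $f:X^4\to Y^{2m}$ be nonconstant and tamely locally holomorphic, with $m$ arbitrary. Then $\cS$ is nonempty if and only if $f^*[\omega_Y]\ne0\in H^2_{\dR}(X)$, and in that case $\cS$ is contractible.
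\end{thm}

One might hope that for maps $X^{2n}\to Y^{2n-2}$, too, a positive class exists as soon as the generic fiber is homologically essential. This is false, even for holomorphic maps.

\begin{thm}\label{sharp}
For each $n\ge3$ there is a holomorphic map from a compact complex $n$-fold onto $\CP^{n-1}$, all of whose fibers are curves, such that the regular fibers are nonzero in real homology, but no closed 2-form is nondegenerate on all of them.
\end{thm}

\noindent
We do not decide whether these manifolds have symplectic forms unrelated to the map.

Section~2 collects what we need about almost-complex structures, and states a criterion (Theorem~\ref{criterion}) underlying both Theorems~\ref{general} and~\ref{curves}. The theorems are proved in Section~3. The reason that unrelated charts can be tamed simultaneously is the following rigidity statement, an analog in all dimensions of \cite[Proposition~1.3]{G3}. Let $D_x\subset T_xX$ consist of the values at $x$ of smooth local vector fields $\xi$ with $df(\xi)\equiv0$.

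\begin{prop}\label{rigid}
We have $D_x\subset S_x\subset\ker df_x$. These subspaces are complex in every tame chart at $x$, and all such charts induce the same complex structure on $\ker df_x/D_x$.
\end{prop}

\noindent
For example, suppose $df$ is injective on a dense set, so that $D_x=0$ everywhere. Then, whatever the dimensions of the special fibers, condition (i) of Theorem~\ref{general} is independent of the atlas. So is the resulting deformation class, since the forms taming an atlas are a convex set, and the theorem applies to the union of two atlases. If the fibers are finite, (i) holds with $c=0$, and Moser's theorem gives a canonical isotopy class of symplectic forms in $f^*[\omega_Y]$. For generic branched coverings of 4-manifolds this last statement is due to Auroux \cite{A}.

The proof treats $z$ and $\bar z$ as independent variables in a Taylor series, a device used by Ephraim \cite{E} to compare smooth and analytic equivalence of singularities.

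\begin{proof}[Proof of Proposition~\ref{rigid}]
The local flow of a vector field annihilated by $df$ preserves each fiber, hence its strata, so $D_x\subset S_x$. The other inclusion is clear, as is the fact that the subspaces are complex. Use one tame chart to identify $x$ with $0\in\C^n$, so that $df$ is a holomorphic matrix $f'(z)$. Let $J$ and $I$ be the structures of a second tame chart. Composing with $f$, we regard $I$ as a function of $z$, so $f'J=If'$. Given $v\in\ker f'(0)$, we must show that $Jv-iv\in D_0$.

Since $\omega_Y$ tames both $i$ and $I$, the real-linear operator $1-iI=-i(i+I)$ is invertible. The identities $(1\mp iI)I=\pm i(1\mp iI)$ show that $(1+iI)(1-iI)^{-1}$ is antilinear, so it has the form $u\mapsto\mu(z)\bar u$ for a smooth complex matrix $\mu$. For a smooth vector field $\xi$, put $a=\xi-iJ\xi$ and $b=\xi+iJ\xi$. Then $f'b=\mu\,\overline{f'a}$.

Consider the real-linear maps
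\[
f'(0)\bigl(1-iJ(z)\bigr):\C^n\to\im f'(0).
\]
At $z=0$ this map equals $(1-iI(0))f'(0)$, so its kernel is $\ker f'(0)$ and it is onto. The kernels therefore form a smooth bundle near~$0$. Choose a section $\xi$ with $\xi(0)=v$. Then $f'(0)a(z)\equiv0$, so
\[
f'(z)\,b(z)=\mu(z)\,\overline{\bigl(f'(z)-f'(0)\bigr)}\;\overline{a(z)}.
\]
Take Taylor series in $z,\bar z$ and set $\bar z=0$. The right side vanishes, so we obtain a formal solution $\hat b\in\C[[z]]^n$ of $f'\hat b=0$ with $\hat b(0)=b(0)$. Since $\C[[z]]$ is flat over the ring of convergent series, $\hat b$ is a $\C[[z]]$-linear combination of convergent solutions. Thus $b(0)=i(Jv-iv)$ lies in $D_0$.
\end{proof}

\section{Almost-complex structures}

An $(\omega_Y,f)$-tame structure $J$ preserves $\ker df_x$, since $f^*\omega_Y(Jv,J^2v)=0$ for $v$ in the kernel. It therefore induces an $\omega_Y$-tame structure on $\im df_x$. As in \cite[Section~4]{G1}, we splice such structures by averaging and then retracting. For a real operator $B$ with no real eigenvalues, let $j(B)$ be the real operator whose complexification is multiplication by $i$ on the generalized eigenspaces for the upper half plane, and by $-i$ on the others. Then $j(B)^2=-1$, $j(B)$ depends smoothly on $B$, and $j(B)=B$ if $B^2=-1$. The first point is that $j$ preserves taming.

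\begin{lem}\label{retract}
Let $A$ and $B$ be operators on finite-dimensional real vector spaces.
\begin{itemize}
\item[a)] If $A$ and $B$ have no real eigenvalues and $TA=BT$, then $Tj(A)=j(B)T$.
\item[b)] If $\omega$ is a skew form with $\omega(v,Bv)>0$ for all $v\ne0$, then $B$ has no real eigenvalues and $\omega$ tames $j(B)$. If also $\omega(\cdot,B\,\cdot)$ is symmetric, then $j(B)$ is $\omega$-compatible.
\item[c)] If $A$ is a convex combination of $(\omega_Y,f)$-tame structures on $T_xX$ and has no real eigenvalues, then $f^*\omega_Y(v,j(A)v)>0$ whenever $df(v)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
For nonreal $\lambda$ we have $\frac2\pi\int_0^\infty\lambda(s^2-\lambda^2)^{-1}ds=\pm i$, with the sign of $\operatorname{Im}\lambda$. By the holomorphic functional calculus,
\[
j(B)=\frac2\pi\int_0^\infty B(s^2-B^2)^{-1}ds
=\frac1\pi\int_0^\infty\bigl[(s-B)^{-1}+(-s-B)^{-1}\bigr]ds .
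\]
(This is Roberts' formula for the matrix sign function; see \cite[Chapter~5]{H}.) Part (a) follows. In (b), there is clearly no real eigenvector. For real $s$ and $v\ne0$, put $w=(s-B)^{-1}v$. Then $\omega(v,(s-B)^{-1}v)=\omega(w,Bw)>0$, and the second integral gives $\omega(v,j(B)v)>0$. If $B$ is skew-adjoint for $\omega$, the first integral shows that $j(B)$ is also. For (c), apply (a) and (b) to $T=df_x$ and the operator $B$ induced by $A$ on $\im df_x$.
\end{proof}

The second point is to exclude real eigenvalues at critical points, which is the role of wrappedness in \cite{G1}. We do this by keeping the spectrum a definite distance from the real axis at nearby generic points.

\begin{lem}\label{spectrum}
Let $f$ be as in Theorem~\ref{curves}. On an open subset of $X$, let $A=\sum\rho_kJ_k$, where the $J_k$ come from tame charts and $\{\rho_k\}$ is a subordinate partition of unity. Let $J$ be a continuous $(\omega_Y,f)$-tame structure there. Then $A_s=(1-s)A+sJ$ has no real eigenvalues for $0\le s\le1$. In particular, $J_k+J$ is invertible, and $J_k$ and $J$ induce the same orientation on any 2-plane that both preserve.
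\end{lem}

\begin{proof}
We may assume $s<1$ and work near one point. Choose $\delta\in(0,1]$ so that the finitely many structures $I_k$ involved satisfy
\[
\omega_Y(v,I_kv)+\omega_Y(w,I_kw)\ge2\delta\,|\omega_Y(v,w)|
\]
near the image of that point. Then the operator $B$ induced by $A_s$ on $\im df_x$ satisfies, with $\omega=\omega_Y$ and $\epsilon=(1-s)\delta$,
\begin{equation}\label{gap}
\omega(v,Bv)>0\quad(v\ne0),\qquad
\omega(v,Bv)+\omega(w,Bw)\ge2\epsilon\,|\omega(v,w)|.
\end{equation}
If $v+iw$ is an eigenvector of $B$ with eigenvalue $\lambda$, then
\[
0<\omega(v,Bv)+\omega(w,Bw)=-2(\operatorname{Im}\lambda)\,\omega(v,w).
\]
Thus \eqref{gap} implies $|\operatorname{Im}\lambda|\ge\epsilon$.

On the dense set where $df$ has locally constant rank, $\ker df_x$ is tangent to a fiber, so it has dimension 0 or~2. In the latter case $J$ and all the $J_k$ orient it in the same way, since they induce the given orientation on $T_xX$ and the symplectic orientation on $\im df_x$. They are therefore all compatible with one area form $\omega$ on $\ker df_x$, and \eqref{gap} holds for $B=A_s|\ker df_x$ too. Hence every eigenvalue of $A_s$ satisfies $|\operatorname{Im}\lambda|\ge\epsilon$ on a dense set. By continuity of the characteristic polynomial, this holds everywhere.

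For the last sentence, take $A=J_k$. If the orientations of an invariant plane differed, then for a fixed $v\ne0$ in the plane, $v\wedge A_sv$ would vanish for some $s$, giving a real eigenvalue.
\end{proof}

When $m=n-1$, the tangent planes of any fiber are limits of those of regular fibers \cite[Lemma~2.6]{G3}, so they are $J$-complex. That argument is unavailable for a curve contracted by a generically finite map, but the conclusion persists.

\begin{lem}\label{holom}
For $f$ as in Theorem~\ref{curves} and $J\in\J$, each 2-dimensional stratum $S$ is $J$-holomorphic, with its canonical orientation.
\end{lem}

\begin{proof}
The case $n=1$ is trivial. Otherwise, work in a tame chart with structures $J_0,I_0$ and coordinates $(z,w)\in\C^{n-1}\times\C$, in which $f^{-1}(0)=S=\{z=0\}$. By continuity and Lemma~\ref{spectrum}, it suffices to show that $J$ preserves $T_xS$ for a dense set of $x\in S$. We write $M$ for various local constants.

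By Lemma~\ref{spectrum} we can define $\Phi=(J_0+J)^{-1}(J_0-J)$. Then $1+\Phi$ is invertible and $J(1+\Phi)=J_0(1-\Phi)$, so it suffices to show that $\Phi$ preserves $T_xS$. For a tangent vector $v$, put $a=df(v)$ and $b=df(\Phi v)$. Tameness of $J$, applied to $(1+\Phi)v$, gives $\omega_Y(a+b,I_0(a-b))\ge0$. Hence $|b|^2\le M(|a|^2+|a||b|)$, and so
\begin{equation}\label{phi}
|df(\Phi v)|\le M\,|df(v)| .
\end{equation}

Next we apply Hironaka's principalization theorem (see \cite{BM}) to the product of the ideals generated by the components of $f$ and of $z$. After shrinking the chart, we obtain a proper holomorphic map $\pi$ onto it from a complex manifold, biholomorphic off $S$, for which $E=\pi^{-1}(S)$ is a simple normal crossing divisor. Moreover, each of $f\circ\pi$ and $z\circ\pi$ is locally a monomial in the equations of $E$ times a nowhere zero vector function. By Sard's theorem, almost every $w_0$ is a regular value of $w\circ\pi$ on each intersection of components of $E$. Fix such a point $x=(0,w_0)$.

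Near each point of $\pi^{-1}(x)$, the equations of $E$ together with $w\circ\pi$ are part of a coordinate system. The real coordinate field $\xi$ dual to $\operatorname{Re}w\circ\pi$ satisfies
\[
d(w\circ\pi)\xi=1,\qquad |d(z\circ\pi)\xi|\le M|z\circ\pi|,\qquad |d(f\circ\pi)\xi|\le M|f\circ\pi| .
\]
These conditions survive splicing by a partition of unity near the compact set $\pi^{-1}(x)$. By the first two, the spliced field descends to a continuous field $\xi$ near $x$ that is nonzero and tangent to $S$ along $S$. By the third and \eqref{phi}, $|df(\Phi\xi)|\le M|f|$. Peano's theorem gives an integral curve of $\Phi\xi$ through $x$, and $f$ vanishes along it by Gronwall's inequality. Thus $\Phi\xi(x)\in T_xS$. The same argument applies to $J_0\xi$.
\end{proof}

We can now state the criterion that produces symplectic forms.

\begin{thm}\label{criterion}
Let $f:X\to Y$ be tamely locally holomorphic. Let $\{C_k\}$ be a finite cover of $X$ by compact sets, with a continuous $(\omega_Y,f)$-tame structure $J_k$ on each $TX|C_k$. Suppose that for each $x$, the structures defined at $x$ preserve $S_x$ and induce the same complex structure on $\ker df_x/S_x$. Then for these structures and any $c\in H^2_{\dR}(X)$, conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{general} are equivalent.
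\end{thm}

\section{Proofs}

The main step in Theorem~\ref{criterion} is to pass from positivity on $S_x$ to positivity on the larger space $\ker df_x$. We use the Hahn--Banach duality between closed forms and positive cycles introduced by Sullivan \cite{S}. The cycles that arise are tangent to the strata, by an argument of the kind used for Federer's support theorem \cite[4.1.15]{F}. The final splicing is that of \cite{T} and \cite[Theorem~3.1]{G1}.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Since $f^*\omega_Y$ vanishes on $S_x$, (ii) implies (i). Assume (i), and fix a metric on $X$ and a closed form $\zeta$ representing $c$. Let $\Pi$ be the compact space of pairs $(k,v)$, where $v$ is a unit vector based in $C_k$. A 2-form $\beta$ defines a continuous function $\hat\beta(k,v)=\beta(v,J_kv)$ on $\Pi$. Let $\Pi_y\subset\Pi$ be the compact set where $v$ is based in $f^{-1}(y)$ and $df(v)=0$.

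We claim that for each $y\in f(X)$, some representative $\zeta+d\alpha_y$ of $c$ is positive on $\Pi_y$. Suppose not. Then the functions $\hat\zeta+\widehat{d\alpha}$ form an affine subspace of $C^0(\Pi_y)$ missing the open cone of positive functions. The Hahn--Banach and Riesz theorems give a probability measure $\lambda$ on $\Pi_y$ with
\begin{equation}\label{cycle}
\int\widehat{d\alpha}\,d\lambda=0\ \text{ for all 1-forms }\alpha,\qquad \int\hat\zeta\,d\lambda\le0 .
\end{equation}
For $E\subset X$, we write $\int_E$ for the integral over pairs based in $E$.

Let $g$ be a smooth real function on $X$, and choose a smooth, compactly supported $\chi:\mathbb R\to\mathbb R$ with $\chi'(0)=1$. Apply \eqref{cycle} to $\epsilon\chi(g/\epsilon)\alpha$, whose differential is $\chi'(g/\epsilon)\,dg\wedge\alpha+O(\epsilon)$. As $\epsilon\to0$, dominated convergence gives $\int_{\{g=0\}}\widehat{dg\wedge\alpha}\,d\lambda=0$. Since $\alpha$ can be multiplied by any smooth function, it follows that
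\begin{equation}\label{tangent}
\int_E\widehat{dg\wedge\alpha}\,d\lambda=0\qquad\text{for every Borel set }E\subset\{g=0\}.
\end{equation}

Now let $x_0$ lie in a stratum $S$ of $f^{-1}(y)$, cut out near $x_0$ by smooth functions $g_1,\dots,g_r$ with independent differentials. Choose a combination $\beta$ of the forms $dg_p\wedge dg_q$, with constant coefficients, that tames the common complex structure on $\ker df_{x_0}/S_{x_0}$. For $x\in S\cap C_k$ near $x_0$, the number $\beta(v,J_kv)$ depends only on $v$ modulo $S_x$, because $J_k$ preserves $S_x$. On a small neighborhood $E$ of $x_0$ in $S$, this number is positive for all $k$ and all $v\in\ker df_x-S_x$. Indeed, a sequence of counterexamples could be taken to be unit normals to $S$ with $k$ fixed, and would subconverge to a counterexample at $x_0$. Since $\int_E\hat\beta\,d\lambda=0$ by \eqref{tangent}, almost every pair based in $E$ has $v\in S_x$.

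Countably many such sets $E$ cover the fiber. Thus (i) implies $\hat\eta_y>0$ almost everywhere. But near the fiber, $\eta_y=\zeta+d\alpha$ for some global 1-form $\alpha$, so \eqref{cycle} gives $\int\hat\eta_y\,d\lambda\le0$. This contradiction proves the claim.

By compactness, $\zeta+d\alpha_y$ is also positive on $\Pi_{y'}$ for all $y'$ in a neighborhood of $y$. Cover $f(X)$ by finitely many of these neighborhoods, centered at points $y_l$, and take a subordinate partition of unity $\{\rho_l\}$ near $f(X)$. Put
\[
\eta=\zeta+d\sum(\rho_l\circ f)\,\alpha_{y_l}.
\]
On $\ker df$ this equals $\sum(\rho_l\circ f)(\zeta+d\alpha_{y_l})$. Hence $\hat\eta>0$ on the zero set $\bigcup\Pi_y$ of the nonnegative function $\widehat{f^*\omega_Y}$. Since $\Pi$ is compact, $t\hat\eta+\widehat{f^*\omega_Y}>0$ on $\Pi$ for all sufficiently small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
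The structures $J_k$ of an atlas are $(\omega_Y,f)$-tame. They satisfy the remaining hypothesis of Theorem~\ref{criterion} by Proposition~\ref{rigid}, since $D_x\subset S_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curves}]
For (a), choose an atlas and a smooth subordinate partition of unity. Put $A=\sum\rho_kJ_k$ on $TX$ and $B=\sum\rho_kI_k$ on $f^*TY$. Lemma~\ref{spectrum}, applied locally with $J=J_k$, shows that $j(A)$ is defined and is locally homotopic to $J_k$, so it is positively oriented. Since $df\circ A=B\circ df$, Lemma~\ref{retract} shows that $j(A)$ and $j(B)$ are the required smooth structures. By the same two lemmas,
\[
(s,J)\mapsto j\bigl((1-s)A+sJ\bigr)
\]
is a homotopy in $\J$ from a constant map to the identity.

For (b), a form taming $J$ has positive integral over each irreducible component by Lemma~\ref{holom}, while $f^*\omega_Y$ vanishes there. So positivity of $c$ is necessary. Conversely, let $c$ be positive. By Lemma~\ref{holom}, Theorem~\ref{criterion} applies to the single structure $J$ on $C_1=X$, so we need only verify (i). Let $K$ be the finite singular set of $f^{-1}(y)$. By the Poincar\'e lemma, $c$ has a representative $\zeta$ equal to the Euclidean form of a chart near each point of $K$. On each 2-dimensional stratum $S$, $\zeta$ is then positive near $K$, the part of $S$ near $K$ has arbitrarily small area, and $\int_S\zeta>0$. Hence there is a positive area form on $S$ that agrees with $\zeta$ near $K$ and has the same integral. Since $S$ is connected, this form is $\zeta|S+d\alpha_S$ with $\alpha_S$ compactly supported in $S$. Extend the finitely many forms $\alpha_S$ to a single 1-form $\alpha$ on $X$, and take $\eta_y=\zeta+d\alpha$.

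The first assertion of (c) follows, since the class of any form in $\cS$ is positive. Suppose a positive class exists. Then each $J\in\J$ is tamed by a symplectic form, which also tames all nearby structures. A partition of unity on the metrizable space $\J$ gives a continuous map $\sigma:\J\to\cS$ with $\sigma(J)$ taming $J$. Similarly, there is a locally finite partition of unity $\{\kappa_l\}$ on $\cS$, with structures $J^l\in\J$, such that $\omega$ tames $J^l$ whenever $\kappa_l(\omega)\ne0$. By Lemma~\ref{retract}(b,c),
\[
\tau(\omega)=j\Bigl(\sum\kappa_l(\omega)J^l\Bigr)
\]
defines a continuous map $\tau:\cS\to\J$ with $\omega$ taming $\tau(\omega)$. The segment from $\omega$ to $\sigma\tau(\omega)$ consists of forms taming $\tau(\omega)$. Thus the identity of $\cS$ is homotopic to a map factoring through the contractible space $\J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
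Since $X$ is connected and $f$ is nonconstant, analytic continuation in the charts shows that all fibers have dimension at most~2, and that the maximal complex rank $r\in\{1,2\}$ of $df$ is attained on a dense set. By Theorem~\ref{curves}(c), we must show that a positive class exists if and only if $f^*[\omega_Y]\ne0$.

For either value of $r$, we will see that the irreducible components represent only finitely many real homology classes. If there is no positive class, then $0$ lies in their convex hull. So there is a null-homologous cycle $Z$ that is a nonempty combination of irreducible components with positive coefficients. Distinct irreducible components that meet have positive intersection number. Hence those not occurring in $Z$ miss its support. Moreover, for each connected component $P=F_1\cup\dots\cup F_q$ of the support, the corresponding part $Z_P=\sum a_lF_l$ of $Z$ satisfies
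\begin{equation}\label{null}
a_l>0\quad\text{and}\quad Z_P\cdot F_l=0\qquad\text{for all }l .
\end{equation}

\emph{Suppose $r=1$.} Here we argue much as in \cite{G3}. All nonempty fibers have pure dimension~2. Since $f$ is locally constant on the set where $df=0$, that set lies in finitely many connected components of fibers. Their complement is connected. By the constant rank theorem and Ehresmann's theorem, it is a fiber bundle whose fibers, which we call leaves, are the remaining connected components of fibers of $f$. The leaves all represent one class $\varphi$, which proves the finiteness claimed above. Integrating $f^*\omega_Y\wedge\beta$ over the leaves first, for $\beta$ closed, shows that $f^*[\omega_Y]=0$ if and only if $\varphi=0$. If $\varphi=0$ there is certainly no positive class.

Conversely, suppose there is none, and take $Z$ and $P$ as above. Then $P$ is an entire connected component of a fiber. A leaf disjoint from $P$ but passing close to it lies in a regular neighborhood of $P$, so it is homologous there to some $W=\sum m_lF_l$, and $W\cdot F_l=0$. The coefficient $m_l$ is the intersection number of the leaf with a holomorphic disk transverse to $F_l$. Thus $m_l\ge0$, and $W\ne0$ if we choose the leaf through such a disk. Let $t>0$ be maximal such that $Z_P-tW$ has nonnegative coefficients. Some $F_l$ then has coefficient zero, and $(Z_P-tW)\cdot F_l=0$ forces the same for every component meeting $F_l$. As $P$ is connected, $Z_P=tW$. Summing over $P$, we see that $0=[Z]$ is a positive multiple of $\varphi$, so $\varphi=0$.

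\emph{Suppose $r=2$.} Then $\int_X(f^*\omega_Y)^2>0$, so $f^*[\omega_Y]\ne0$. There are only finitely many irreducible components, since they lie in the set where the rank drops, which is a proper analytic subset in each chart. It remains to contradict \eqref{null}. For holomorphic maps this is done by Mumford's argument \cite{M}, which pulls back a holomorphic function from the target. We need a substitute for that function.

Let $\cE_x$ be the ring of Taylor series at $x$ of smooth complex-valued functions. We use the following lemma, proved after the present argument.

\begin{lem}\label{ideal}
Suppose $r=2$. Let $x$ be a smooth point of $P$, and let $z$ be a holomorphic coordinate in a tame chart, with $P=\{z=0\}$ near $x$. Then the ideal $(z)\subset\cE_x$ is independent of the chart.
\end{lem}

Let $h$ be a smooth complex-valued function near the point $y=f(P)$. By the lemma and its conjugate, at each smooth point $x\in P$ the order of divisibility of $h\circ f$ by $z$ in $\cE_x/(\bar z)$ is independent of the chart. Cover $P$ by finitely many tame charts, with target coordinates centered at $y$. Given $N$, let $h_k$ be the sum of the holomorphic monomials of degree less than $N$ in the Taylor series of $h$ in the $k$th chart. Then $g_k=h_k\circ f$ is holomorphic in that chart. Since the components of $f$ are divisible by $z$,
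\begin{equation}\label{cong}
g_k\equiv h\circ f\mod(\bar z,z^N)\quad\text{in }\cE_x .
\end{equation}
As $N$ is arbitrary, the order just defined is locally constant in $x$, so it has a single value $p_l\le\infty$ on each $F_l$.

Suppose $p_l<N$. Near a smooth point of $P$ on $F_l$, write $g_k=z_k^{p_l}u_k$, where $z_k$ is a coordinate defining $P$ in the $k$th chart. On an overlap, the lemma gives $dz_{k'}=e\,dz_k$ along $P$ for a nowhere zero function $e$. Thus $z_{k'}/z_k$ extends continuously over $P$ with value $e$, and \eqref{cong} gives $u_k=e^{p_l}u_{k'}$ on $P$. So the zeros of the leading coefficient $u_k|P$ are independent of $k$, and away from them $g_{k'}/g_k$ extends continuously over $P$ with value~$1$.

We now choose $h$. In one chart, take a holomorphic disk transverse to $F_1$ at a smooth point $x_0$ of $P$. Its image is a germ of an analytic curve. Since $r=2$, some holomorphic $h$ vanishes on this curve but has $h\circ f\not\equiv0$ near $x_0$. Then $p_1<\infty$, and the leading coefficient vanishes at $x_0$. Both properties persist if we add to $h$ any smooth function vanishing to order greater than $p_1$ at $y$. Among the functions so obtained, those with $p_l=\infty$ form a proper affine subspace or the empty set, as one sees by adding a high power of a target coordinate from a chart meeting $F_l$. So we can assume all $p_l$ are finite, and fix $N>\max p_l$.

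The singular points of $P$ and the zeros of the leading coefficients form a finite set $K$, since each $g_k$ is holomorphic. Splice the $g_k$ by a partition of unity whose members are identically 0 or 1 near each point of $K$. Near each point of $P$, the resulting function $g$ is some $g_k$ times a continuous, nowhere zero function. On a small neighborhood of $P$, its zero divisor is therefore $\sum p_lF_l+R$, where $R$ consists of local holomorphic curves with positive multiplicities, meeting $P$ only in $K$. Furthermore, $x_0\in R$. The zero divisor of a function has zero intersection number with every compact cycle, so \eqref{null} gives $0=Z_P\cdot R>0$. This is the required contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ideal}]
Use coordinates $(z,w)$ centered at $x$, with $f(x)=0$, in a chart with structures $J_0,I_0$. Let $J_1,I_1$ and $z_1$ belong to a second chart. The operator $I_0+I_1$ is invertible by taming, and $J_0+J_1$ is invertible by Lemma~\ref{spectrum}. So on both $X$ and $Y$, the $(0,1)$-vectors of the second structure form a graph over those of the first. In particular, there is a $(0,1)$-field for $J_1$ of the form
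\[
\Lambda=\partial_{\bar z}+\nu,\qquad \nu=a\,\partial_z+b\,\partial_w,
\]
with $a,b$ smooth. Since $df(\Lambda)$ has type $(0,1)$ for $I_1$, we have
\[
\nu(f)=(\mu\circ f)\,\overline{\partial_zf}
\]
for a smooth complex matrix $\mu$ defined near $0$ in $Y$.

Expand the Taylor series of this identity in monomials in $\bar z,\bar w$. Each coefficient $\xi$ of $\nu$ is a formal holomorphic vector field, and the identity shows that $\xi$ sends each component $f_p$ of $f$ to a formal power series in $f_1,\dots,f_m$. Hence the Lie derivative $\mathcal L_\xi$ preserves the $\C[[z,w]]$-module generated by the forms $df_p\wedge df_q$. Let $z^d$ be the highest power of $z$ dividing all of these forms. Then $d\ge1$ because $f$ vanishes on $P$, and $d<\infty$ because $r=2$. Choose $\theta=z^du\,dz\wedge dw$ in the module, with $u$ not divisible by $z$. Then
\[
0\equiv\mathcal L_\xi\theta\equiv d\cdot z^{d-1}\xi(z)\,u\,dz\wedge dw\mod z^d ,
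\]
so $z$ divides $\xi(z)$. As this holds for every coefficient $\xi$, we have $a\in(z)$.

Thus $\Lambda$ acts on $\cE_x/(z)=\C[[w,\bar z,\bar w]]$, as $\partial_{\bar z}+b\,\partial_w$. The image of $z_1$ in this ring is annihilated by $\Lambda$, and is divisible by $\bar z$ since $z_1$ vanishes on $P$. Considering its term of lowest order in $\bar z$ shows that the image is zero. So $z_1\in(z)$, and the reverse inclusion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
It suffices to treat $n=3$, since we can then take the product with the identity of $\CP^{n-3}$. Let $X'\subset\CP^2\times\CP^2$ be the hypersurface
\[
y_0\,x_0(x_0^2+x_1x_2)+y_1x_1^3+y_2x_2^3=0 .
\]
The three cubics have no common zero, so $X'$ is a $\CP^1$-bundle over the first factor, and $H^2_{\dR}(X')$ is spanned by the two hyperplane classes. The projection $f'$ to the second factor has plane cubics as fibers. One of them contains the line $L=\{x_0=y_1=y_2=0\}$. The normal bundle of $L$ in $X'$ is the kernel of the surjection
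\[
(x_1x_2,\;x_1^3,\;x_2^3):\cO(1)\oplus\cO\oplus\cO\to\cO(3).
\]
It has degree $-2$, and it has no nonzero sections because $x_1^2x_2$, $x_1x_2^2$, $x_1^3$, $x_2^3$ are linearly independent. Hence it is $\cO(-1)\oplus\cO(-1)$.

Let $X$ be the Atiyah flop of $X'$ along $L$. That is, blow up $L$ and blow down the exceptional $\CP^1\times\CP^1$ along its other ruling, onto a curve $L^+$. Then $X$ is a compact complex manifold. Since $f'$ is constant on $L$, it induces a holomorphic map $f:X\to\CP^2$, whose fibers are again curves, with $L^+$ in a fiber. The space $H^2_{\dR}(X)$ is spanned by the pullback under $f$ of the hyperplane class, which vanishes on curves in fibers, and by the class of the proper transform $H$ of $\{x_1=0\}$. For a regular fiber $F$ we have $H\cdot F=3$. The divisor $\{x_1=0\}$ meets $L$ once, and a flop reverses this intersection number, so $H\cdot L^+=-1$. Therefore
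\[
[F]=-3[L^+]\ne0\in H_2(X;\mathbb R).
\]

Suppose a closed 2-form $\eta$ is nondegenerate on every regular fiber. The union of these fibers is connected and dense. After a change of sign, $\eta$ is thus positive on all of them, and nonnegative on $\ker df$ at every regular point. By \cite[Lemma~2.6(a)]{G3}, the tangent line at each smooth point of a fiber is a limit of such kernels. Hence $\int_{L^+}\eta\ge0$ while $\int_F\eta>0$, contradicting the displayed relation.
\end{proof}

\end{document}
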